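\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{$\ell_{2,\infty}$ perturbation bounds for singular subspaces\\ without a gap condition, and their optimality}
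\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyu and Wang bounded the $\ell_{2,\infty}$ error of the leading $r$ singular vectors of an $n\times m$ matrix under Gaussian noise. Their bound requires the singular value gap to exceed the norm of the noise, and it loses a factor $\sqrt r$ unless the matrix has rank $r$. We remove both the gap condition and this factor: our bound holds for every rank, shape, gap and noise level. In the perturbative regime we determine the exact order of the worst error for each spectrum and coherence level, and the exact order of the $\sin\Theta$ matrix for each individual matrix. Under a gap condition of the original order, we also obtain the improved rate for sub-Gaussian noise.
\end{abstract}

\section{Introduction}
Spectral methods represent the rows of a data matrix $A\in\R^{n\times m}$ by the rows of $U_1$, the matrix of its $r$ leading left singular vectors. When only $\wt A=A+\Delta A$ is observed, $U_1$ is replaced by its perturbed version $\wt U_1$. Wedin's theorem \cite{Wedin} controls the angles between the two subspaces. The accuracy of the individual rows is measured by
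\[
\err:=\min_{Q\in\mathbb O_r}\|\wt U_1-U_1Q\|_{2,\infty},
\]
where $\mathbb O_r$ is the orthogonal group and $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row.

Let $\Delta A$ have i.i.d.\ $N(0,\sigma^2)$ entries, and put $\bar n=\max\{n,m\}$ and $\delta=\sigma_r(A)-\sigma_{r+1}(A)$. Lyu and Wang \cite[Theorem 2.1]{LW} proved that if $\delta>21\sigma\sqrt{\bar n}$, then with probability $1-O(n^{-2})$,
\begin{equation}\label{eq:LW}
\err\lesssim\|U_1\|_{2,\infty}\frac{\sigma^2\bar n}{\delta^2}+\frac{\sigma R}{\delta},
\qquad
R=\begin{cases}\sqrt r+\sqrt{\log n},&\operatorname{rank}A=r,\\ r+\sqrt{r\log n},&\text{otherwise.}\end{cases}
\end{equation}
They left other noise distributions open. Smaller gaps have been treated for matrices of low rank \cite{OVW,Wang,LWW}. For arbitrary rank, they have been treated for the leading eigenvector \cite{Zhong} and in the spectral norm \cite{TV}. Each of these results still assumes a separation that keeps the subspace stable.

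In this paper we show that no such assumption is needed. The row-wise bound survives even when the noise closes the gap and the two subspaces are far apart. Section \ref{sec:results} presents this bound, matching lower bounds, and an extension to sub-Gaussian noise. Section \ref{sec:tools} presents the two estimates behind the Gaussian results. The proofs are in Section \ref{sec:proofs} and the appendix.

\section{New perturbation results on singular subspaces}\label{sec:results}
\subsection{An $\ell_{2,\infty}$ bound with no gap condition}
Fix $1\le r<n$ with $r\le m$. Write $A=U_1\Sigma_1V_1^T+U_2\Sigma_2V_2^T$, where $U=[U_1,U_2]$ and $V=[V_1,V_2]$ are orthogonal and $\Sigma_1=\diag(\sigma_1,\dots,\sigma_r)$. The singular values are non-increasing, and $\sigma_k=0$ for $k>m$. Tildes mark the same objects for $\wt A$. We assume $\delta>0$, so that the span of $U_1$ is well defined. Put
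\[
Y=U_2^T\wt U_1,\qquad \theta=\|Y\|=\|\sin\Theta(U_1,\wt U_1)\|.
\]
Here $\|\cdot\|$ is the spectral norm, and $|\cdot|$ denotes the Euclidean norm. The constants $C,c$ and those in $\lesssim$ are absolute unless stated otherwise.

Let $d=\max\{m-n,0\}$, and for $j\le r<k\le n$ define
\begin{equation}\label{eq:s}
s_{kj}=\frac{\sigma\sqrt{\sigma_j^2+d\sigma^2}}{\sigma_j^2-\sigma_k^2},
\qquad s=s_{r+1,r},\qquad \beta=\sum_{k>r}s_{kr}^2 .
\end{equation}
The numbers $s_{kj}$ are non-decreasing in $j$ and non-increasing in $k$, so $s$ is the largest of them.

\begin{theorem}\label{thm:main}
Let $A$ be arbitrary and let $\Delta A$ have i.i.d.\ $N(0,\sigma^2)$ entries. For each unit vector $x\in\R^{n-r}$ and each $t\ge1$, with probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:dir}
|Y^Tx|\le Cs\sqrt{r+t},\qquad \theta^2\le C\big(\beta+s^2(r+t)\big).
\end{equation}
Moreover, with probability at least $1-n^{-2}$,
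\begin{equation}\label{eq:main}
\err\le C\|U_1\|_{2,\infty}\min\{1,\beta\}+Cs\big(\sqrt r+\sqrt{\log n}\big).
\end{equation}
\end{theorem}

If $\sigma_r\ge\sigma\sqrt d$, then $s_{kr}\le\sqrt2\sigma/(\sigma_r-\sigma_k)$. This gives a form that is easy to compare with \eqref{eq:LW}.

\begin{corollary}\label{cor:simple}
If $m\le n$, or more generally if $\sigma_r\ge\sigma\sqrt d$, then with probability at least $1-n^{-2}$,
\[
\err\le C\|U_1\|_{2,\infty}\min\Big\{1,\sum_{k=r+1}^n\frac{\sigma^2}{(\sigma_r-\sigma_k)^2}\Big\}
+C\sigma\frac{\sqrt r+\sqrt{\log n}}{\delta}.
\]
\end{corollary}

The sum is at most $n\sigma^2/\delta^2$. Thus the rank-$r$ case of \eqref{eq:LW} holds for all ranks, and for square or tall matrices it holds for every $\delta>0$. Transposition gives the corresponding results for $V_1$.

\subsection{Matching upper and lower bounds}
We now consider the perturbative regime
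\begin{equation}\label{eq:H}
\beta+rs^2\le c_0,
\end{equation}
where $c_0$ is a small absolute constant. This regime includes gaps of order $\sigma\sqrt r$ if few singular values lie near $\sigma_{r+1}$. Let $\Gamma\in\R^{(n-r)\times r}$ have independent $N(0,s_{kj}^2)$ entries. The next theorem says that $Y$ has the same size as $\Gamma$.

\begin{theorem}\label{thm:sharp}
Let $\Delta A$ have i.i.d.\ $N(0,\sigma^2)$ entries and assume \eqref{eq:H}. Let $\tn\cdot$ be any seminorm on $\R^{(n-r)\times r}$ with $\tn{MQ}=\tn M$ for all $Q\in\mathbb O_r$. Put $w=\sup_{\|M\|_F\le1}\tn{(s_{kj}M_{kj})_{k,j}}$. Then, for $t\ge1$,
\[
\Pp\Big(\tn Y>C\big(\E\tn\Gamma+w\sqrt t\big)\Big)\le 2e^{-t}+Ce^{-c/s^2},
\qquad
\Pp\big(\tn Y\ge c\,\E\tn\Gamma\big)\ge0.9 .
\]
\end{theorem}

The theorem covers all unitarily invariant norms of $\sin\Theta$. It also covers $\|U_2Y\|_{2,\infty}$, the row-wise size of the part of $\wt U_1$ orthogonal to $U_1$. To apply it to $\err$, put
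\[
\gamma=\Big(\sum_{j\le r}s_{r+1,j}^2\Big)^{1/2}\le s\sqrt r,
\qquad
\kappa=\max_{1\le l\le n-r}s_{r+l,r}\sqrt{\log(l+1)}\le s\sqrt{\log n}.
\]

\begin{corollary}\label{cor:sharp}
Under the assumptions of Theorem \ref{thm:sharp}, with probability at least $1-Ce^{-t}$,
\[
\err\le C\big(\|U_1\|_{2,\infty}\,\beta+\gamma+\kappa+s\sqrt t\big).
\]
Conversely, let $r\le n/2$ and $\sqrt{2r/n}\le\mu\le1$, and fix any singular values satisfying \eqref{eq:H}. There is a matrix $A$ with these singular values and with $\|U_1\|_{2,\infty}\le\mu$ for which
\[
\Pp\big(\err\ge c(\mu\beta+\gamma+\kappa)\big)\ge0.9 .
\]
\end{corollary}

\begin{remark}
If $\sigma_1=\dots=\sigma_r$ and $\sigma_{r+1}=\dots=\sigma_n$, then $\gamma=s\sqrt r$ and $\kappa=s\sqrt{\log(n-r+1)}$. Hence every term in \eqref{eq:main} is attained.
\end{remark}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
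\hline
&Gap condition&Order of the bound on $\|U_2Y\|_{2,\infty}$\\
\hline
\cite{LW}&$\delta>21\sqrt n$&$(r+\sqrt{r\log n})/\delta$\\
\cite{Wang}&$\delta\gtrsim\rho\sqrt{\rho+\log n}$, $\sigma_r\gtrsim\sqrt n$&$\mu_\rho\sqrt{r(\rho+\log n)}/\delta+\sqrt{r\rho\log n}/\sigma_r$\\
Theorem \ref{thm:main}&none&$\sqrt{r+\log n}/\delta$\\
Theorem \ref{thm:sharp}&$\delta\gtrsim\sqrt{\rho+\log n}$, $\sigma_r\gtrsim\sqrt n$&$\sqrt{r+\log n}\,(\mu_\rho/\delta+1/\sigma_r)$\\
\hline
\end{tabular}
\caption{Bounds for $m=n$, $\sigma=1$ and $\operatorname{rank}A=\rho>r$. Here $\mu_\rho$ is the $\ell_{2,\infty}$-norm of the first $\rho$ columns of $U$.}\label{tab}
\end{table}

Table \ref{tab} compares our results with the closest bounds known to us. Its last line follows because each row of $U_2\Gamma$ has independent entries of variance at most $2\mu_\rho^2/\delta^2+2/\sigma_r^2$. Compared with \cite[Theorem 10]{Wang}, the factors involving the rank $\rho$ disappear.

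For gaps of order $\sigma\sqrt{\bar n}$ or larger, Koltchinskii and Xia \cite{KX} proved Gaussian concentration for bilinear forms of spectral projectors. Removing only the factor $\sqrt r$ from \eqref{eq:LW} is within reach of their method. The role of the whole sequence of gaps was identified by Zhong \cite{Zhong}. For the leading eigenvector of a Hermitian matrix, he obtained the analogue of $\theta\lesssim\sqrt{\beta\log n}$ under a stronger condition than \eqref{eq:H}. The effect of unbalanced dimensions for rank-$r$ matrices is due to Cai and Zhang \cite{CZ}.

\subsection{Sub-Gaussian noise}
The improved rate does not depend on rotational invariance of the noise.

\begin{theorem}\label{thm:subg}
Let the entries of $\Delta A$ be independent, with mean zero, variance $\sigma^2$ and $\psi_2$-norm at most $K\sigma$. If $\delta\ge C_K\sigma\sqrt{\bar n}$, then for $A$ of any rank, with probability at least $1-n^{-2}$,
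\[
\err\le C_K\|U_1\|_{2,\infty}\frac{\sigma^2\bar n}{\delta^2}+C_K\sigma\frac{\sqrt r+\sqrt{\log n}}{\delta}.
\]
\end{theorem}

We do not remove the gap condition for non-Gaussian noise, and our lower bounds are proved only under \eqref{eq:H}. Unequal variances create an additional bias, studied for low-rank matrices in \cite{LWW}, and are not considered here.

\section{Two estimates for the $\sin\Theta$ matrix}\label{sec:tools}
In this section and the next the noise is Gaussian. By scaling, take $\sigma=1$. The law of $YY^T$ does not depend on $U$ and $V$, so we study it in the singular bases of $A$. Thus $A$ is diagonal and $X:=\wt A=A+G$, where $G$ is standard Gaussian. Write $P=U_1U_1^T$, $\wt P=\wt U_1\wt U_1^T$ and $M_{ab}=U_a^TMV_b$ for $a,b\in\{1,2\}$.

\subsection{A bound on blocks of rows}
For a nonempty set $S\subset\{r+1,\dots,n\}$, let $Y_S$ consist of the corresponding rows of $Y$, and put $s_S=\max_{k\in S}s_{kr}$.

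\begin{proposition}\label{prop:block}
For every $A$, every $S$ and every $p\ge r+|S|$,
\[
\Pp\big(\|Y_S\|>Cs_S\sqrt p\big)\le Ce^{-p}.
\]
\end{proposition}

This is Wedin's bound with the ambient dimension replaced by $p$. As in \cite{OVW,Wang}, the proof uses a resolvent to eliminate the other coordinates. Here, however, the resolvent may have poles among the singular values of interest. We therefore leave about $p$ directions uneliminated, by means of a soft cutoff. This produces a margin that exceeds the fluctuations caused by all the other directions.

\subsection{An exact formula and Gaussian domination}
The second estimate rests on the following inequality. Its proof is a change of variables under a monotone shift, in the spirit of \cite{UZ}.

\begin{lemma}\label{lem:convex}
Let $F:\R^N\to\R$ be convex, let $J$ be skew-symmetric, and let $g$ be standard Gaussian. Then
\[
\E\exp\big(-\ip g{J\nabla F(g)}-\tfrac12|J\nabla F(g)|^2\big)\le1 .
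\]
\end{lemma}

Given $\Xi\in\R^{(n-r)\times r}$, define skew-symmetric matrices $\Omega\in\R^{n\times n}$ and $\Omega'\in\R^{m\times m}$ by
\[
\Omega_{jk}=-\Omega_{kj}=\frac{\Xi_{kj}}{\sigma_j^2-\sigma_k^2},
\qquad
\Omega'_{kj}=-\Omega'_{jk}=\frac{\sigma_k}{\sigma_j}\,\Omega_{jk}
\qquad(j\le r<k\le n).
\]
In $\Omega'$ we require $k\le m$, and all other entries are zero. The map $JM=\Omega M+M\Omega'$ is skew-symmetric on $\R^{n\times m}$. Direct multiplication shows that the only nonzero block of $JA$ is $(JA)_{21}=-\Xi\Sigma_1^{-1}$. Since $G=X-A$, every $M$ satisfies
\[
-\ip G{JM}=\ip\Xi{M_{21}\Sigma_1^{-1}}-\tr(\Omega MX^T)-\tr(X^TM\Omega').
\]
For $M=\wt PX$ both traces vanish, since $MX^T$ and $X^TM$ are symmetric. For $M=PX$ the second trace vanishes. We obtain the exact formulae
\begin{equation}\label{eq:exact}
-\ip G{J(\wt PX)}=\ip\Xi Z,\qquad -\ip G{J(PX)}=\ip\Xi{Z^0},
\end{equation}
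where
\begin{equation}\label{eq:Z}
Z=(\wt PX)_{21}\Sigma_1^{-1}=YH,\qquad H=\wt U_1^T(U_1+GV_1\Sigma_1^{-1}),\qquad
Z^0_{kj}=\frac{(XX^T)_{kj}}{\sigma_j^2-\sigma_k^2}.
\end{equation}
These play the role of the $\sin\Theta$ formulae of \cite{LW}, with only unperturbed singular values in the denominators.

Put $|\Xi|_s^2=\sum s_{kj}^2\Xi_{kj}^2$ and $\nu^2=\sigma_r^2+d$. Call a random matrix $M$ \emph{$K$-dominated} if $\|\ip\Xi M\|_{\psi_2}\le K|\Xi|_s$ for all $\Xi$.

\begin{proposition}\label{prop:dom}
For every $A$, the matrix $Z\one_{\{\|G\|\le2\nu\}}$ is $C$-dominated. For $0<\eps\le1/4$, the matrix $(Z-Z^0)\one_{\mathcal A_\eps}$ is $C\eps$-dominated, where
\[
\mathcal A_\eps=\{\|G\|\le2\nu,\ \|GV_1\|\le\eps\sigma_r,\ \theta\le\eps^2\}.
\]
\end{proposition}

\section{Proof of the main results}\label{sec:proofs}
Sections \ref{sec:block} and \ref{sec:main} prove Theorem \ref{thm:main}, and the remaining subsections prove the two-sided results. We freely use Gaussian concentration, the Hanson--Wright inequality, and the usual bounds on the extreme singular values of Gaussian matrices \cite{Ver}.

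\subsection{Proof of Proposition \ref{prop:block}}\label{sec:block}
Let $L$ be a large absolute constant. Constants in Steps 1--3 do not depend on $L$. Put $\sigma_S=\max_{k\in S}\sigma_k$ and $\sigma_*=(\sigma_r+\sigma_S)/2$. Since $\|Y_S\|\le1$ and $s_S\ge1/(2(\sigma_r-\sigma_S))$, we may assume $\sqrt p\le c(\sigma_r-\sigma_S)$. Then, with probability at least $1-e^{-p}$,
\begin{equation}\label{eq:X11}
\sigma_{\min}(X_{11})\ge\sigma_r-\|G_{11}\|\ge\sigma_* .
\end{equation}
We discard a bounded number of further events of probability at most $e^{-p}$ without comment.

Let $X'$ be obtained from $X$ by deleting the rows and columns with indices in $S$; an index $k>m$ has no column. Let $X''$ be obtained by also deleting the first $r$ rows and columns. With the dilation $\wh M=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$, after reordering coordinates,
\[
\wh X=\begin{pmatrix}\wh A_S+\wh G_S&B^T\\B&\wh X'\end{pmatrix},
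\qquad
\wh X'=\begin{pmatrix}\wh X_{11}&B_1^T\\B_1&\wh X''\end{pmatrix}.
\]
Here $A_S$ and $G_S$ are the diagonal blocks indexed by $S$. The couplings $B$ and $B_1$ contain only noise, and are independent of $X'$ and $X''$ respectively. For $i\le r$, split the eigenvector $(\wt u_i,\wt v_i)$ of $\wh X$ as $(y_i,y_i')$ according to the first decomposition.

Let $N''$ be the order of $\wh X''$. Suppose first that $N''\le Lp$. Then $\|G\|\lesssim\sqrt{Lp}$, and $\mathcal Y=[y_1,\dots,y_r]$ satisfies $\|\mathcal Y\wt\Sigma_1-\wh A_S\mathcal Y\|\le\sqrt2\|G\|$. By \eqref{eq:X11}, $\wt\sigma_r\ge\sigma_*$. Hence $(\sigma_*-\sigma_S)\|\mathcal Y\|\le\sqrt2\|G\|$, which proves the claim. From now on, $N''>Lp$.

We record three facts. For a matrix acting on the space of a dilation, let $\tr_+$ and $\tr_-$ be its traces over the column and the row coordinates. The number of columns minus the number of rows is the same for $X'$ and $X''$. Call it $d'$, and note that $d'\le d$. First, for $M=X'$ or $X''$ and any function $g$, the SVD gives
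\begin{equation}\label{eq:ptr}
\tr_\pm g(\wh M)=\tfrac12\big(\tr g(\wh M)\pm d'g(0)\big).
\end{equation}
Second, if $g:\R\to[0,1]$ is non-decreasing, then Cauchy interlacing and \eqref{eq:ptr} give
\begin{equation}\label{eq:inter}
0\le\tr_\pm g(\wh X')-\tr_\pm g(\wh X'')\le r .
\end{equation}
Third, let $T$ be symmetric and independent of $B$, and let $u\ge p$. With probability at least $1-e^{-u}$,
\begin{equation}\label{eq:HW}
\big\|B^TTB-\diag\big((\tr_+T)I,(\tr_-T)I\big)\big\|\le C\big(\sqrt u\,\|T\|_F+u\|T\|\big).
\end{equation}
Indeed, the diagonal matrix is the mean of $B^TTB$ given $T$. For a unit vector $y$, the vector $By$ is Gaussian with covariance at most $I$. So \eqref{eq:HW} follows from the Hanson--Wright inequality and a net of size at most $9^{2p}$. The same bound holds for $B_1$.

\medskip\noindent\textbf{Step 1: a lower bound for $\wt\sigma_r$ that depends only on $X''$.}
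For $\eta>0$ and $z\in\R$, put
\[
\chi(x)=\frac{\eta}{\max\{\eta,z-x\}},\qquad h=\frac{Lp}{2\eta},\qquad
\alpha^0_\pm=z-\frac{\tr_\pm\chi(\wh X'')}{\eta}+\frac h8 .
\]
As $z$ increases, $\tr\chi(\wh X'')^2$ decreases continuously from $N''$ to $0$, and strictly so once it is below $N''$. Thus the equation
\begin{equation}\label{eq:chi}
\tr\chi(\wh X'')^2=Lp
\end{equation}
defines a continuous function $z(\eta)$, which satisfies $\eta-\|X''\|\le z\le\|X''\|+\eta\sqrt{N''}$. As $\eta\to\infty$, both $\alpha^0_\pm$ tend to $+\infty$. As $\eta\to0$, the inequality $\chi\ge\chi^2$ gives $\alpha^0_++\alpha^0_-\le2z-7h/4\to-\infty$. We can therefore fix $\eta$ and $z$, depending only on $X''$, such that \eqref{eq:chi} holds and
\[
\alpha^0_\pm>0,\qquad \alpha^0_+\alpha^0_-=\sigma_*^2 .
\]

Since $x-z\ge-\eta/\chi(x)$,
\[
\wh X'-z\succeq\begin{pmatrix}\wh X_{11}-z&B_1^T\\B_1&-\eta\,\chi(\wh X'')^{-1}\end{pmatrix}.
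\]
For large $L$ we have $C\sqrt L\,p/\eta\le h/8$. So by \eqref{eq:HW}, the Schur complement of the lower right block satisfies
\[
\wh X_{11}-z+\eta^{-1}B_1^T\chi(\wh X'')B_1\succeq\wh X_{11}-\diag(\alpha^0_+I,\alpha^0_-I).
\]
In the singular bases of $X_{11}$, the last matrix splits into $r$ blocks of size two. By \eqref{eq:X11}, each block has non-positive determinant. Hence $\wh X'-z$ has at least $r$ non-negative eigenvalues, and $\wt\sigma_r\ge\sigma_r(X')\ge z$.

\medskip\noindent\textbf{Step 2: the reduced equation.}
For $\tau\ge z$, let $\omega_\tau(x)=(1-\chi(x))/(\tau-x)$ if $x<z-\eta$, and $\omega_\tau(x)=0$ otherwise. The equation $(\wt\sigma_i-\wh X')y_i'=By_i$ implies $(I-\chi(\wh X'))y_i'=\omega_{\wt\sigma_i}(\wh X')By_i$. Substituting this into the other block of the eigenvector equation gives
\begin{equation}\label{eq:reduced}
\Phi(\wt\sigma_i)y_i=\wh G_Sy_i+B^T\chi(\wh X')y_i',
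\qquad
\Phi(\tau):=\tau-\wh A_S-B^T\omega_\tau(\wh X')B .
\end{equation}
Let $W$ be the matrix whose $r$ columns are these right-hand sides. The eigenvectors are orthogonal and have length $\sqrt2$. So \eqref{eq:inter}, \eqref{eq:chi} and \eqref{eq:HW} with $T=\chi(\wh X')^2$ give
\begin{equation}\label{eq:W}
\|W\|\le\sqrt2\big(\|G_S\|+\|\chi(\wh X')B\|\big)\le C\sqrt{Lp}.
\end{equation}

Given $X'$, the mean of $\Phi(\tau)$ is
\[
D(\tau)=\diag(\alpha_+I,\alpha_-I)-\wh A_S,\qquad \alpha_\pm(\tau)=\tau-\tr_\pm\omega_\tau(\wh X').
\]
Let $a\le b$ be the two numbers $\alpha_\pm$, and let $a_0\le b_0$ be the two numbers $\alpha^0_\pm$. By \eqref{eq:ptr}, the sign of $d'$ decides which is which, for all $\tau$ at once. Moreover $a'\ge b'\ge1$.

Now $\omega_z=(\chi-\chi^2)/\eta$, and the larger partial trace of $\chi(\wh X'')^2$ is at least $h\eta$. Using \eqref{eq:inter} and $r/\eta\le h/8$, we find
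\[
a(z)\ge a_0+3h/4,\qquad b(z)\ge b_0-h/4 .
\]
This is the margin created by the cutoff. Put $\zeta=ab$ and $\psi=a(\tau)-a(z)+h/2$. Since $0<a_0\le b$,
\begin{equation}\label{eq:margin}
\zeta-\sigma_*^2=(a-a_0)b+a_0(b-b_0)\ge b\psi .
\end{equation}
Also $0<\alpha_-\le\tau$ and $\alpha_--\alpha_+=d'\omega_\tau(0)\le d/\tau$, so $\alpha_-^2\le\zeta+d$. Let $\Pi$ select the row coordinates in $S$. The matrix $D$ splits into blocks of size at most two, and inverting them gives
\begin{equation}\label{eq:D}
\|D^{-1}\|\le\frac{2b}{\zeta-\sigma_S^2}\le\frac2\psi\le\frac4h,
\qquad
\|\Pi D^{-1}\|\le\varphi(\zeta):=\frac{\sqrt{2\zeta+d}}{\zeta-\sigma_S^2}.
\end{equation}

\medskip\noindent\textbf{Step 3: the fluctuations.}
Condition on $X'$ and put $N(\tau)=D(\tau)-\Phi(\tau)$. Since $0\le\omega_z\le\chi/\eta$, the bound \eqref{eq:HW} gives $\|N(z)\|\le Ch/\sqrt L$.

The matrix $T=-\partial_\tau\omega_\tau(\wh X')$ is positive semidefinite, with $\tr T\le2a'$ and $\|T\|\le(\tau-z+\eta)^{-2}$. In particular $\|T\|_F^2\le2a'\|T\|$. Put $\xi(\tau)=\max\{\|N'(\tau)\|-a'(\tau)/8,\,0\}$. By \eqref{eq:HW} and the arithmetic--geometric mean inequality,
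\[
\Pp\big(\xi(\tau)>Cu(\tau-z+\eta)^{-2}\big)\le e^{-u}\qquad(u\ge p).
\]
So $\|\xi(\tau)\|_{L^p}\le Cp(\tau-z+\eta)^{-2}$. By the inequalities of Minkowski and Markov, with probability at least $1-e^{-p}$,
\[
\int_z^\infty\xi(\tau)\,d\tau\le Cp/\eta=2Ch/L .
\]
For large $L$ it follows that $\|N(\tau)\|\le(a(\tau)-a(z))/8+h/8\le\psi/4$ for all $\tau\ge z$. Hence $\|ND^{-1}\|\le1/2$. So $\Phi$ is invertible, and its inverse satisfies the bounds \eqref{eq:D} up to a factor $2$.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $f=\Pi\Phi^{-1}$, so that $f'=-\Pi\Phi^{-1}\Phi'\Phi^{-1}$ and $f(\infty)=0$. We have $\|\Phi'\|\le2a'+\xi$ and $a'b\le\zeta'$. Therefore
\[
\|f'\|\le C\varphi(\zeta)\Big(\frac{\zeta'}{\zeta-\sigma_S^2}+\frac\xi h\Big).
\]
By \eqref{eq:margin}, $\zeta\ge\sigma_*^2$. In this range $\varphi(\zeta)\le\varphi(\sigma_*^2)\sqrt{(\sigma_*^2-\sigma_S^2)/(\zeta-\sigma_S^2)}$. Integration gives
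\[
\int_z^\infty\|f'(\tau)\|\,d\tau\le C\varphi(\sigma_*^2)\le Cs_S .
\]
By \eqref{eq:reduced}, the $i$th column of $Y_S$ is $f(\wt\sigma_i)We_i$. Since every $\wt\sigma_i$ with $i\le r$ is at least $z$,
\[
Y_S=-\int_z^\infty f'(\tau)\,W\diag\big(\one_{\{\wt\sigma_i\le\tau\}}\big)_{i\le r}\,d\tau .
\]
Together with \eqref{eq:W}, this proves the proposition.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $p=r+\lceil t\rceil$. Given a fixed ordering of $\{r+1,\dots,n\}$, cut it into consecutive blocks $S_0,S_1,\dots$ of sizes $p,2p,4p,\dots$; the last block may be shorter. Apply Proposition \ref{prop:block} to $S_i$ with parameter $2^{i+1}p$. With probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:blocks}
\|Y_{S_i}\|^2\le C2^ip\,s_{S_i}^2\qquad\text{for all }i.
\end{equation}
For the natural ordering and $i\ge1$, we have $2^{i-1}p\,s_{S_i}^2\le\sum_{k\in S_{i-1}}s_{kr}^2$. Hence $\theta^2\le\sum_i\|Y_{S_i}\|^2\le C(ps^2+\beta)$.

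To bound $|Y^Tx|$, order the indices by decreasing $|x_k|$. Write $x=x^0+x^1$, where $x^0$ is the restriction of $x$ to $S_0$, and put $M=\diag(x^1)Y$. On the event \eqref{eq:blocks} we have $|Y^Tx^0|\le Cs\sqrt p$ and
\[
\|M\|^2\le Cs^2\sum_{i\ge1}2^ip\max_{k\in S_i}x_k^2\le Cs^2\sum_{i\ge1}\sum_{k\in S_{i-1}}x_k^2\le Cs^2 .
\]
Changing the signs of row $k$ and column $k$ of $X$ preserves its law. Therefore $|Y^Tx^1|$ has the same law as $|M^T\epsilon|$, where $\epsilon$ is an independent vector of random signs. Since $\|M\|_F\le\sqrt r\|M\|$, the Hanson--Wright inequality gives $|M^T\epsilon|\le C\|M\|\sqrt{r+t}$ with conditional probability at least $1-e^{-t}$. This proves \eqref{eq:dir}.

Finally we use the Procrustes decomposition of \cite{CTP,LW}. If $Q$ is the orthogonal polar factor of $U_1^T\wt U_1$, then $\|U_1^T\wt U_1-Q\|=1-\sqrt{1-\theta^2}\le\theta^2$. Hence
\begin{equation}\label{eq:proc}
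\err\le\|U_2Y\|_{2,\infty}+\|U_1\|_{2,\infty}\theta^2 .
\end{equation}
Apply \eqref{eq:dir} with $t=3\log n+C$ to the $n$ rows of $U_2$, which have norm at most one. Since $\theta\le1$, we also have $\theta^2\lesssim\min\{1,\beta\}+s\sqrt{r+t}$. As $\|U_1\|_{2,\infty}\le1$, this gives \eqref{eq:main}.\qed

\subsection{Proof of Lemma \ref{lem:convex} and Proposition \ref{prop:dom}}
\begin{proof}[Proof of Lemma \ref{lem:convex}]
First let $F$ be a maximum of finitely many affine functions with distinct gradients $v_i$. Let $\mathcal C_i$ be the set where the $i$th function is strictly the largest. These sets cover $\R^N$ up to a null set. If $x\in\mathcal C_i$ and $x'\in\mathcal C_j$ with $i\ne j$, then $\ip{x-x'}{v_i-v_j}>0$, whereas $\ip{J(v_i-v_j)}{v_i-v_j}=0$. So the translates $\mathcal C_i+Jv_i$ are disjoint, and
\[
1\ge\sum_i\Pp(g\in\mathcal C_i+Jv_i)=\sum_i\E\Big[\one_{\mathcal C_i}(g)\,e^{-\ip g{Jv_i}-|Jv_i|^2/2}\Big].
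\]
A general $F$ is an increasing limit of such maxima. Their gradients converge to $\nabla F$ almost everywhere, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
By definition, $\|\Omega\|_F$ and $\|\Omega'\|_F$ are at most $\sqrt2|\Xi|_s/\nu$. Also $\|\Omega A\|_F$ and $\|A\Omega'\|_F$ are at most $\sqrt2|\Xi|_s$. Note that $\wt PX=X\wt V_1\wt V_1^T$. So when $\|G\|\le2\nu$,
\begin{equation}\label{eq:J}
\max\{\|J(\wt PX)\|_F,\|JX\|_F\}\le\|\Omega X\|_F+\|X\Omega'\|_F\le6\sqrt2\,|\Xi|_s .
\end{equation}
The function $\frac12\sum_{i\le r}\sigma_i(A+G)^2$ is convex in $G$, and its gradient is $\wt PX$ almost surely. Lemma \ref{lem:convex} and \eqref{eq:exact} give
\[
\E\big[\one_{\{\|G\|\le2\nu\}}e^{\ip\Xi Z}\big]\le e^{36|\Xi|_s^2}\qquad\text{for all }\Xi .
\]
Chernoff's bound yields the first claim.

For the second claim, let $F(G)$ be the maximum of $\frac12\tr X^T(P'-P+\eps^2I)X$ over the orthogonal projectors $P'$ of rank $r$ with $\|P'-P\|\le\eps^2$. Each of these quadratic forms is positive semidefinite, so $F$ is convex. On $\mathcal A_\eps$ the maximum is attained at $\wt P$, and so $\nabla F=(\wt P-P+\eps^2I)X$ almost surely there. By \eqref{eq:exact} and $\ip G{JX}=\ip G{JA}$,
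\begin{equation}\label{eq:rem}
-\ip G{J\nabla F}=\ip\Xi{Z-Z^0+\eps^2G_{21}\Sigma_1^{-1}}\qquad\text{on }\mathcal A_\eps .
\end{equation}

We now bound $J\nabla F$ on $\mathcal A_\eps$. Write $(\wt P-P)X=M-P(I-\wt P)X$, where $M=(I-P)\wt PX$. The last term has norm at most $\theta\wt\sigma_{r+1}\le3\eps^2\nu$. Since $\wt P$ commutes with $XX^T$, we have $MM^T=MX^T(I-P)$. Inserting $I=V_1V_1^T+V_2V_2^T$ after $M$ gives
\[
\|M\|^2\le\|M\|\,\|GV_1\|+\theta\|XV_2\|^2\le\eps\nu\|M\|+9\eps^2\nu^2 .
\]
Thus $\|(\wt P-P)X\|\le C\eps\nu$. With \eqref{eq:J}, this gives $\|J\nabla F\|_F\le C\eps|\Xi|_s$. By Lemma \ref{lem:convex}, the matrix in \eqref{eq:rem}, restricted to $\mathcal A_\eps$, is $C\eps$-dominated. Finally, $G_{21}\Sigma_1^{-1}$ is $C$-dominated because $1/\sigma_j\le s_{kj}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Talagrand's comparison inequality \cite[Sections 8.5--8.6]{Ver} states the following. If $M$ is $K$-dominated, then for every seminorm,
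\begin{equation}\label{eq:tal}
\Pp\Big(\tn M>CK\big(\E\tn\Gamma+w\sqrt t\big)\Big)\le2e^{-t}.
\end{equation}
Note also that $w\lesssim\E\tn\Gamma$. Since $s_{kr}\ge1/\sigma_r$, condition \eqref{eq:H} implies $n\le c_0\sigma_r^2$.

\emph{Upper bound.} Apply \eqref{eq:dir} with $t=c/s^2$. Outside an event of probability $Ce^{-c/s^2}$, we have $\theta\le1/2$, $\|G\|\le2\nu$ and $\|GV_1\|\le\sigma_r/4$. The singular values of $H$ in \eqref{eq:Z} then lie in $[1/2,2]$. The spectral unit ball is the convex hull of $\mathbb O_r$, so
\begin{equation}\label{eq:YZ}
\tfrac12\tn Z\le\tn Y\le2\tn Z .
\end{equation}
Now apply Proposition \ref{prop:dom} and \eqref{eq:tal}.

\emph{Lower bound.} For now let $\tn\cdot$ be any nonzero seminorm, and let $X_1$ consist of the first $r$ rows of $X$. With probability at least $0.99$,
\begin{equation}\label{eq:cov}
X_1X_1^T\succeq(\Sigma_1^2+dI)/8 .
\end{equation}
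Indeed, $\|G_{11}\|\le\sigma_r/2$ gives $X_{11}X_{11}^T\succeq\Sigma_1^2/4$, which suffices if $d\le\sigma_r^2$. Otherwise $d\ge n/c_0$, and the last $d$ columns of $X_1$, which are pure noise, contribute at least $dI/4$.

Given $X_1$, the rows of $U_2^TXX_1^T$ are independent Gaussian vectors with covariance $X_1X_1^T$. Under \eqref{eq:cov}, $Z^0$ is therefore conditionally distributed as $\Gamma/\sqrt8$ plus an independent matrix. By Anderson's inequality, adding an independent matrix cannot increase the probability of a centered ball. Also $\Pp(\tn\Gamma\le u\E\tn\Gamma)\le Cu$ for $u>0$ \cite{Lat99}. So $\tn{Z^0}\ge c_1\E\tn\Gamma$ with probability at least $0.98$, for an absolute constant $c_1>0$.

By Proposition \ref{prop:dom} and \eqref{eq:tal}, there is an absolute $\eps$ such that $\tn{Z-Z^0}\one_{\mathcal A_\eps}\le\frac12c_1\E\tn\Gamma$ with probability at least $0.99$. If $c_0$ is small enough, \eqref{eq:dir} gives $\Pp(\mathcal A_\eps)\ge0.99$. Hence, for every seminorm,
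\begin{equation}\label{eq:lowZ}
\Pp\big(\mathcal A_\eps\cap\{\tn Z\ge c\,\E\tn\Gamma\}\big)\ge0.95 .
\end{equation}
For the invariant seminorms of the theorem, \eqref{eq:YZ} holds on $\mathcal A_\eps$. This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:sharp}}
\emph{Upper bound.} Since $\err\le2$, we may assume $t\le c/s^2$. We apply Theorem \ref{thm:sharp} to both terms of \eqref{eq:proc}; in both cases $w\le s$. Lata\l a's inequality \cite{Lat05} gives
\[
\E\|\Gamma\|\lesssim\max_k\Big(\sum_js_{kj}^2\Big)^{1/2}+\max_j\Big(\sum_ks_{kj}^2\Big)^{1/2}+\Big(\sum_{k,j}s_{kj}^4\Big)^{1/4}\lesssim\sqrt\beta+\gamma,
\]
where we used $s_{kj}^2\le s_{kr}s_{r+1,j}$. Thus $\theta^2\lesssim\beta+\gamma^2+s^2t\lesssim\beta+\gamma+s\sqrt t$.

Let $x_i$ be the $i$th row of $U_2$. The vector $\Gamma^Tx_i$ has expected norm at most $\gamma$. Its entries are independent, with variances at most $w_i^2:=\sum_kx_{ik}^2s_{kr}^2$. Order the rows so that $w_i$ decreases. The row and column sums of $(x_{ik}^2)$ are at most one, so
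\[
iw_i^2\le\sum_{l\le\min\{i,n-r\}}s_{r+l,r}^2\le\sum_{l\le i}\frac{\kappa^2}{\log(l+1)}\le\frac{Ci\kappa^2}{\log(i+1)}.
\]
Hence $\Pp(|\Gamma^Tx_i|>\gamma+u\kappa)\le(i+1)^{-cu^2}$. Summing over $i$ gives $\E\|U_2\Gamma\|_{2,\infty}\lesssim\gamma+\kappa$, as required.

\emph{Lower bound.} By the Schur--Horn theorem, any numbers in $[0,1]$ with sum $r$ are the squared row norms of some $U_1$. We use two constructions.

For the first, put $q=\lfloor n/2\rfloor$. Let $U_1$ vanish on the last $q$ rows and have equal row norms elsewhere. Take the last $q$ coordinate vectors as $u_{r+1},\dots,u_{r+q}$. For every $Q$, the last $q$ rows of $\wt U_1-U_1Q$ are the first $q$ rows of $Y$. The largest norm among the first $q$ rows of $\Gamma$ has expectation at least
\[
c\Big(\gamma+\max_{l\le q}s_{r+l,r}\sqrt{\log(l+1)}\Big)\gtrsim\gamma+\kappa,
\]
since $s_{kr}$ is non-increasing and $n-r\le2q$. By Theorem \ref{thm:sharp}, $\err\gtrsim\gamma+\kappa$ with probability at least $0.9$.

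For the second, let the first row of $U_1$ be $(0,\dots,0,\mu)$ and let the other rows have equal norms. Then $\|U_1\|_{2,\infty}=\mu$, and $e_1=\mu u_r+U_2x$ with $|x|\le1$. By \eqref{eq:Z},
\[
|(I-\wt P)u_r|\ge|U_2^T\wt Pu_r|\ge|Ze_r|-\theta|Gv_r|/\sigma_r .
\]
With probability at least $0.9$, the following four bounds hold together:
\[
|Ze_r|\gtrsim\sqrt\beta,\qquad \theta\lesssim\sqrt{c_0},\qquad
|Gv_r|/\sigma_r\lesssim\sqrt n/\sigma_r\le\sqrt{2\beta},\qquad |Y^Tx|\lesssim\gamma .
\]
They follow from \eqref{eq:lowZ}, \eqref{eq:dir}, Markov's inequality and Theorem \ref{thm:sharp}, respectively. For small $c_0$ they give $|\wt Pu_r|\le1-c\beta$. Comparing the norms of the first rows of $U_1Q$ and $\wt U_1$, we get
\[
\err\ge\mu-\mu|\wt Pu_r|-|Y^Tx|\ge c\mu\beta-C\gamma .
\]
Use the second construction if $c\mu\beta\ge2C(\gamma+\kappa)$, and the first otherwise.\qed

\section{Appendix}
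\begin{proof}[Proof of Theorem \ref{thm:subg}]
Take $\sigma=1$, write $E=\Delta A$, and work in the original coordinates. Constants may now depend on $K$. The gap condition gives $\Pp(\|E\|>\delta/8)\le2e^{-c\delta^2}$ \cite[Theorem 4.4.5]{Ver}. This remains true if some entries are replaced by zeros or by independent standard Gaussians. Note also that $nm\le\delta^4$.

Fix $x\in\operatorname{span}U_2$ and $y\in\operatorname{span}U_1$ of norm at most one. Put $\mathcal B=\{E:\|E\|\le\delta/4\}$ and $f(E)=x^T\wt Py\,\one_{\mathcal B}(E)$. We claim that
\begin{equation}\label{eq:goal}
\Pp\big(|f(E)|>C\sqrt t/\delta\big)\le2e^{-t}\qquad(t\ge1).
\end{equation}
Given this, let $x$ range over the vectors $(I-P)e_i$, let $y$ range over a $\frac12$-net of size at most $5^r$, and take $t=C(r+\log n)$. We get $\|U_2Y\|_{2,\infty}\lesssim\sqrt{r+\log n}/\delta$. The theorem then follows from \eqref{eq:proc} and Wedin's bound $\theta\le2\|E\|/\delta\lesssim\sqrt{\bar n}/\delta$.

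\medskip\noindent\textbf{Derivatives.}
For $E\in\mathcal B$ and $\tau\in\R$, let $\mathcal R=(\wh A+\wh E-\frac12(\sigma_r+\sigma_{r+1})-\mathrm i\tau)^{-1}$. Then $\|\mathcal R\|\le\varrho:=(\delta^2/16+\tau^2)^{-1/2}$, and $\int\varrho^k\,d\tau\lesssim\delta^{1-k}$ for $k=2,3$. Pad $x$ and $y$ with zeros. Since $x\perp y$, the spectral theorem gives
\[
f(E)=\frac1\pi\int_\R x^T\mathcal Ry\,d\tau .
\]
The derivatives below are those of this smooth expression. In particular $\|\nabla f\|_F\lesssim1/\delta$ on $\mathcal B$.

For a matrix position $e$, let $\Delta_e$ be the dilation of the corresponding matrix unit. Put
\[
q_e=|\Delta_e\mathcal Rx|\,|\Delta_e\mathcal Ry|,\qquad L_e(E)=\int_\R q_e\varrho\,d\tau .
\]
We have $|x^T\mathcal R(\Delta_e\mathcal R)^ky|\le q_e\varrho^{k-1}$. Hence $|\partial_e^2f|\lesssim L_e$ and $|\partial_e^3f|\lesssim L_e/\delta$. Summing along rows and columns gives $q_e\le\varrho^2$, $\sum_eq_e\le\bar n\varrho^2$ and $\sum_eE_e^2q_e^2\le\|E\|^2\varrho^4$. Therefore
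\[
L_e\lesssim\delta^{-2},\qquad\sum_eL_e\lesssim1,\qquad\sum_eE_e^2L_e^2\lesssim\delta^{-2}.
\]
If entry $e$ changes by $h$ and the matrix stays in $\mathcal B$, the new resolvent is $\mathcal R'=\mathcal R-h\mathcal R'\Delta_e\mathcal R$, with $|h|\varrho\le2$. So $L_e$ changes by a factor of at most $9$.

Let $E^e$ be $E$ with entry $e$ set to zero, and call $e$ \emph{good} if $\|E^e\|\le\delta/8$. For good $e$ put $g_e=\partial_ef(E^e)$ and $\ell_e=L_e(E^e)$; otherwise set both to zero. These quantities do not depend on $E_e$. For every $E$,
\begin{equation}\label{eq:sums}
\sum_eg_e^2\lesssim\delta^{-2},\qquad\sum_e\ell_e\lesssim1,\qquad\max_e\ell_e\lesssim\delta^{-2}.
\end{equation}
For $E\in\mathcal B$, this follows from $\ell_e\le9L_e(E)$ and $|g_e|\le|\partial_ef(E)|+C|E_e|L_e(E)$. For $E\notin\mathcal B$, a good position must have $|E_e|>\delta/8$, so at most one position is good.

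For good $e$, Taylor's formula and $|f|\le1$ give $f(E)=f(E^e)+g_eE_e+\xi_e$, where
\begin{equation}\label{eq:taylor}
|\xi_e|\lesssim E_e^2\bar\ell_e,\qquad
\big|\xi_e-\tfrac12\partial_e^2f(E^e)E_e^2\big|\lesssim\frac{|E_e|^3\bar\ell_e}{\delta},\qquad
\bar\ell_e:=\ell_e+\delta^{-2}\one_{\{|E_e|>\delta/8\}}.
\end{equation}

\medskip\noindent\textbf{The mean.}
For a standard Gaussian matrix $G$ we have $\E f(G)=0$. Indeed, multiplying by $2P-I$ on the left and by $2V_1V_1^T-I$ on the right fixes $A$, preserves the law of $G$, and changes the sign of $f$.

Following \cite{KY}, let the entries of $E(u)$ independently equal $E_e$ with probability $u$ and $G_e$ otherwise. Then $\frac d{du}\E f(E(u))$ is the sum, over $e$, of the changes in expectation when entry $e$ is switched from $G_e$ to $E_e$. The first two moments of these variables agree. So \eqref{eq:taylor} and \eqref{eq:sums}, applied to $E(u)$, give
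\[
\Big|\frac d{du}\E f(E(u))\Big|\lesssim\delta^{-1}\E\sum_e\ell_e+nm\,e^{-c\delta^2}\lesssim\delta^{-1}.
\]
Hence $|\E f(E)|\lesssim1/\delta$.

\medskip\noindent\textbf{Concentration.}
We use the entropy method, as in \cite{MP}. Let $\E_e$ denote expectation over $E_e$ alone, and put $\Lambda_e=\log\E_e\exp(2\lambda(f-\E_ef))$. By Jensen's inequality, the entropy of $e^{\lambda f}$ in the variable $E_e$ is at most $\Lambda_e\E_ee^{\lambda f}$. Subadditivity of entropy gives
\[
\Ent(e^{\lambda f})\le\E\Big[e^{\lambda f}\sum_e\Lambda_e\Big].
\]
Let $|\lambda|\le c'\delta^2$ with $c'$ small. For good $e$, \eqref{eq:taylor} gives
\[
\log\E_ee^{4\lambda(\xi_e-\E_e\xi_e)}\le8\lambda^2\E_e\big[\xi_e^2e^{4|\lambda\xi_e|}\big]\lesssim\lambda^2\big(\ell_e^2+e^{-c\delta^2}\big).
\]
By the Cauchy--Schwarz inequality, $\Lambda_e\lesssim\lambda^2(g_e^2+\ell_e^2+e^{-c\delta^2})$. For every other $e$, Hoeffding's lemma gives $\Lambda_e\le2\lambda^2$. Each position is good with probability at least $1-2e^{-c\delta^2}$. So \eqref{eq:sums} and $|f|\le1$ yield
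\[
\frac{\Ent(e^{\lambda f})}{\E e^{\lambda f}}\lesssim\lambda^2\big(\delta^{-2}+nm\,e^{2|\lambda|-c\delta^2}\big)\lesssim\frac{\lambda^2}{\delta^2}.
\]
Herbst's argument now gives $\log\E e^{\lambda(f-\E f)}\le C\lambda^2/\delta^2$ for $|\lambda|\le c'\delta^2$. With the bound on the mean, this proves \eqref{eq:goal} for $t\le c\delta^2$. For larger $t$, \eqref{eq:goal} holds because $|f|\le1$.
\end{proof}

\end{document}
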